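\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\begin{document}

\title{\textbf{Dynamical scaling in min-driven coalescence with size-dependent rates and break-up}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In min-driven coalescence, the smallest particle is repeatedly cut into $\alpha\ge1$ pieces, which are deposited on other particles selected according to a kernel $K$. Convergence of every finite-mass solution to a unique self-similar profile is proved for models that have no known solution formula. They include the Brownian kernel without break-up, the constant kernel for every $\alpha$, and each product kernel $(xy)^p$, $0\le p<1/2$, when $\alpha$ is large. The same profile describes the stochastic system at all intermediate scales. A necessary and sufficient condition for blow-up of the minimal size is also given.
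\end{abstract}

{\small\noindent\textbf{A.M.S. Classification.} 82C22, 60K35, 45K05, 35B40.}

\section{Introduction}

A central prediction for coagulation models is dynamical scaling: after a change of unit, the size distribution should forget its initial state and approach a universal profile. For Smoluchowski's equation this was proved for the solvable kernels in \cite{MP}, and for small bounded perturbations of the constant kernel in \cite{CT}.

In min-driven models, every event removes a particle of minimal size. They arose in the study of one-dimensional coarsening \cite{DGY}. When the smallest particle merges, unbroken, with uniformly chosen partners, Gallay and Mielke \cite{GM} found a transform that linearises the equation and proved convergence to self-similarity. Menon, Niethammer and Pego \cite{MNP} then determined the domains of attraction and the eternal solutions.

Two natural features fall outside this theory. The first is break-up: in the cut-and-paste model of Derrida, Godr\`eche and Yekutieli \cite{DGY} and Carr and Pego \cite{CP}, the smallest particle is divided into several pieces before being deposited. The second is a choice of partner that depends on size. This was introduced by Basdevant, Lauren\c cot, Norris and Rau \cite{BLNR}, who proved well-posedness and a hydrodynamical limit on compact time intervals, and gave conditions for the minimal size to blow up. To our knowledge, convergence to a self-similar profile has not been proved in the presence of either feature.

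In this paper we prove it for a class of models with both features, for the deterministic equation (Theorem~\ref{th1}) and for the particle system (Theorem~\ref{th2}). The initial data need not be regular or close to the profile. We also identify exactly when the minimal size blows up (Theorem~\ref{th3}).

\subsection{The min-driven coagulation process and its equation}

Fix an integer $\alpha\ge1$ and put $h:=1/\alpha$. The stochastic system consists of finitely many particles with sizes in $[1,\infty)$. At each step, a particle of minimal size $\ell$ is removed and cut into $\alpha$ pieces of size $h\ell$. The pieces independently select targets among the remaining particles, a particle of size $x$ having weight $K(\ell,x)$. Each piece is then added to its target. For $\alpha=1$ and integer sizes, this is the jump chain of the process of \cite{BLNR}, and $K$ need only be defined on the integers.

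Following \cite{MNP}, we measure time by the number of particles, which we take proportional to $e^{-\tau}$. A \emph{solution} of the min-driven equation consists of a positive non-decreasing function $\ell(\tau)$ and probability measures $P_\tau$ on $[\ell(\tau),\infty)$, with locally bounded mean $\bar x(\tau)$, such that
\begin{equation}\label{eq}
\frac{d}{d\tau}\int\varphi\,dP_\tau=\int\varphi\,dP_\tau-\varphi(\ell)+\alpha\int[\varphi(x+h\ell)-\varphi(x)]\,\mu_\tau(dx)
\end{equation}
holds in integrated form for all bounded Borel $\varphi$. Here
$$
\mu_\tau(dx):=\frac{K(\ell,x)P_\tau(dx)}{\int K(\ell,y)P_\tau(dy)}
$$
is the law of the target. By truncation, \eqref{eq} holds for Lipschitz $\varphi$. In particular $\bar x(\tau)=e^\tau\bar x(0)$.

Let $(x_i(t))_{i\ge1}$, $0\le t<t_\infty$, be the solution of the discrete equation constructed in \cite[Theorem~1.1]{BLNR}, and put $M_0:=\sum_ix_i$. Then $P:=M_0^{-1}\sum_ix_i\delta_i$ solves \eqref{eq} with $\alpha=1$, for the time change
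\begin{equation}\label{clock}
\tau=\log\frac{M_0(0)}{M_0(t)},\qquad \frac{d\tau}{dt}=\int K(\ell,x)\,P_\tau(dx).
\end{equation}
Since $\ell M_0$ is at most the total mass, $\tau\to\infty$ as $t\to t_\infty$.

\subsection{Main results}

We assume that $K$ is positive and measurable and that, for some $c,C>0$ and $\theta\in[0,1)$,
\begin{equation}\label{H1}
c\le \frac{K(x,y)}{K(x,x)}\le C\Big(\frac yx\Big)^\theta,\qquad y\ge x.
\end{equation}
For the scaling results we also assume that there is a continuous non-decreasing function $k$ on $[1,\infty)$, the \emph{shape} of $K$, such that
\begin{equation}\label{H2}
\frac{K(x,y)}{K(x,x)}\longrightarrow k(u)\quad\text{as }x\to\infty,\ y/x\to u,\ y\ge x.
\end{equation}
Thus $1=k(1)\le k(u)\le Cu^\theta$. A homogeneous kernel has shape $K(1,u)/K(1,1)$.

A \emph{profile} is a probability density $F$ on $[1,\infty)$, with finite mean $m$, such that
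\begin{equation}\label{prof}
yF(y)=T_*(y)+\alpha\,\mu_*((y-h,y]),\qquad y\ge1,
\end{equation}
where
$$
T_*(y):=\int_y^\infty F,\qquad Z_*:=\int kF,\qquad \mu_*(dy):=Z_*^{-1}k(y)F(y)\,dy .
$$
Equivalently, the dilations of $F$ by $\ell(\tau)=e^\tau$ solve \eqref{eq} for $K(x,y)=k(y/x)$.

We measure the variation of the shape by
$$
a:=\sup_{u\ne y}\frac{|k(u)-k(y)|}{|u-y|},\qquad
L:=\sup_{u\ne y}\sqrt{\frac{y}{k(y)}}\;\frac{|k(u)-k(y)|}{|u-y|}.
$$
If $L\le1$, the choice $y=1$ gives $k(u)\le u$, whence $a\le L$.

\begin{thm}\label{th1}
There are numbers $L_\alpha>0$, $\alpha\ge2$, with $L_\alpha\to1/2$ as $\alpha\to\infty$, for which the following holds. Assume \eqref{H1}, \eqref{H2}, and one of the conditions
\begin{equation}\label{S}
\alpha=1,\ \ a\le\tfrac1{48},\ \ L\le\tfrac1{15};\qquad\text{or}\qquad \alpha\ge2,\ \ L\le L_\alpha.
\end{equation}
Then there is exactly one profile $F$. For every solution of \eqref{eq} on $[0,\infty)$, the image of $P_\tau$ under $x\mapsto x/\ell(\tau)$ converges weakly to $F$, and $\bar x(\tau)/\ell(\tau)\to m$, as $\tau\to\infty$.
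\end{thm}

The theorem applies in the following cases, as checked in Section~\ref{sec:ex}.
\begin{itemize}
\item $\alpha=1$ and Smoluchowski's Brownian kernel $(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})$.
\item Any $\alpha$ and $K\equiv1$. This is the cut-and-paste model of \cite{DGY,CP}.
\item $K=(xy)^p$ with $0\le p<1/2$, or $K=x^p+y^p$ with $0\le p<1/\sqrt2$, when $\alpha$ is large enough.
\end{itemize}
Condition \eqref{S} is a real restriction and we do not expect it to be optimal. For $\alpha=1$ it requires a slowly varying shape. The Brownian shape qualifies, although it is unbounded, but the additive and multiplicative kernels are not covered.

The hydrodynamical limit of \cite{BLNR} concerns bounded minimal sizes. The next result covers the whole range in which the particles are both large and numerous.

\begin{thm}\label{th2}
Assume \eqref{H1}, \eqref{H2} and \eqref{S}. For each $N$, start the stochastic system from $N$ particles with deterministic sizes. Assume that the empirical laws of these sizes, divided by their mean, form a uniformly integrable family. Let $n_N\to\infty$ with $n_N/N\to0$, and stop the system when $n_N$ particles remain. Then, in probability, the empirical law of the sizes divided by the minimal size converges weakly to $F$, and its mean converges to $m$.
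\end{thm}

It is shown in \cite{BLNR} that $t_\infty=\infty$ when $K(i,j)$ is at most of order $\log(1+i\wedge j)$, and that $t_\infty<\infty$ when it is at least of order $\log^{1+\varepsilon}(1+i\wedge j)$. The series below appears there for the stochastic process with $K=\phi(i)\wedge\phi(j)$. The first part of the next theorem needs neither \eqref{H2} nor \eqref{S}.

\begin{thm}\label{th3}
Consider a solution given by \cite[Theorem~1.1]{BLNR} and assume \eqref{H1}.

\noindent(i) If $i\mapsto K(i,i)$ is non-decreasing, then
$$
t_\infty<\infty\quad\text{if and only if}\quad\sum_{i\ge1}\frac1{iK(i,i)}<\infty .
$$
(ii) Assume that $K$ is homogeneous of degree $\lambda\ge0$ and satisfies \eqref{H2} and \eqref{S}. Then, as $t\to t_\infty$,
$$
\log\ell\sim Z_*K(1,1)\,t\ \ \text{ if }\lambda=0,\qquad
\ell^\lambda\sim\frac1{\lambda Z_*K(1,1)(t_\infty-t)}\ \ \text{ if }\lambda>0.
$$
\end{thm}

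The proofs rest on a rigidity theorem for eternal solutions (Theorem~\ref{rig}). We compare a solution with the profile through their monotone coupling. The use of a quadratic coupling cost goes back to Tanaka's work on Kac's model \cite{Ta}. Two further ingredients are needed here. First, the difference between the two target laws is placed entirely on the side of the profile. There it is controlled by \eqref{prof}, so no regularity of the solution is required. Second, the quadratic cost does not control the minimal size when $\alpha=1$, and we add an entropic cost whose dissipation does.

\section{A priori bounds and self-similar profiles}

Throughout this section we assume \eqref{H1}. For $T(\tau,x):=P_\tau((x,\infty))$, equation \eqref{eq} gives
\begin{equation}\label{tail}
\partial_\tau T(\tau,x)=\big[T(\tau,x)+\alpha\mu_\tau((x-h\ell,x])\big]\mathbf 1_{\{x\ge\ell(\tau)\}}.
\end{equation}
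We measure the mass of large particles by
$$
\Phi_R(\tau):=\frac1{\bar x(\tau)}\int(x-R)_+\,P_\tau(dx).
$$
An \emph{eternal solution} is a solution on $\R$, for the kernel $K(x,y)=k(y/x)$, such that $\Phi_R(\tau)\to0$ as $\tau\to-\infty$ for every $R>0$. Every profile gives one.

\begin{lem}\label{apriori}
(i) For a solution on $[0,\infty)$, the laws of $x/\bar x(\tau)$ under $P_\tau$ are uniformly integrable, $\inf_\tau\ell/\bar x>0$, and
\begin{equation}\label{Phi}
\Phi_R(\tau)\le\Phi_R(0)+C(\bar x(\tau)/R)^{1-\theta}.
\end{equation}
(ii) For an eternal solution, every moment of $x/\bar x(\tau)$ is bounded on $\R$.
\end{lem}

\begin{proof}
Let $R\ge4\bar x(\tau)$, and note that $\ell\le\bar x$. Testing \eqref{eq} with $(x-R)_+$ and using \eqref{H1}, we find
\begin{equation}\label{dPhi}
0\le\Phi_R'\le\frac{\ell}{\bar x}\,\mu_\tau((R/2,\infty))
\le\frac{C\ell^{1-\theta}}{\bar x}\int_{x>R/2}x^\theta\,dP_\tau
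\le C\Big(\frac{\bar x}R\Big)^{1-\theta}\Phi_{R/4}.
\end{equation}
Since $\Phi\le1$ and $\bar x'=\bar x$, this yields \eqref{Phi}, which is trivial for smaller $R$. Taking $R=A\bar x(\tau)$ with $A$ large gives uniform integrability.

It follows that $T(\tau,\bar x(\tau)/2)\ge c_0>0$ for all $\tau$. Choose $S$ with $c_0e^S>1$, and let $\tau\ge S$. If $\ell(\tau)\le x:=\bar x(\tau-S)/2$, then \eqref{tail} gives $T(\tau,x)\ge c_0e^S>1$, which is impossible. Hence $\ell(\tau)\ge e^{-S}\bar x(\tau)/2$.

For an eternal solution, we integrate \eqref{dPhi} from $-\infty$. By induction, $\Phi_R\le C_j(\bar x/R)^{j(1-\theta)}$ for every $j\ge1$, which proves (ii).
\end{proof}

\begin{lem}\label{exist}
If $k$ is continuous and $1\le k(u)\le Cu^\theta$, there is a continuous positive profile with finite moments of all orders.
\end{lem}

\begin{proof}
For $b>0$, consider the linear Volterra equation
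$$
yF(y)=T(y)+b\alpha\int_{(y-h)\vee1}^ykF,\qquad T(y)=1-\int_1^yF .
$$
It has a unique continuous solution, which depends continuously on $b$, locally uniformly in $y$. The function $F$ is positive up to and including the first zero of $T$. Hence the set $B$ of those $b$ for which $T$ has a zero is open. Integrating the identity $(yT)'=T-yF$ gives
\begin{equation}\label{yT}
yT(y)=1-b\int_1^y\min\{1,\alpha(y-u)\}\,k(u)F(u)\,du .
\end{equation}
Therefore, up to the first zero of $T$, we have $T\le1/y$ and $\int_R^ykF\le CR^{\theta-1}$, with $C$ independent of $b$.

By \eqref{yT}, small values of $b$ are not in $B$. If $b\notin B$, then $\int F=1$ and $b\int kF\le1$, so that $b\le1$. Thus $b_*:=\inf B$ is positive and finite, and $b_*\notin B$.

Suppose that $b_*\int kF<1$ for the solution with parameter $b_*$. Continuity on a long interval $[1,R]$, together with the uniform bound on $\int_R^y kF$, shows that the right-hand side of \eqref{yT} stays positive for all $b$ near $b_*$. This contradicts the definition of $b_*$. Hence $b_*\int kF=1$ and $F$ satisfies \eqref{prof}.

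Finally, \eqref{yT} gives $yT(y)\le\mu_*((y-h,\infty))$. So a bound $T=O(y^{-s})$ with $s\ge1$ improves to $T=O(y^{-s-1+\theta})$, and all moments are finite.
\end{proof}

\section{A comparison inequality}\label{sec:comp}

Let $F$ be a profile given by Lemma~\ref{exist}. Consider an eternal solution, with time shifted so that $\bar x(\tau)=me^\tau$.

Let $Y$ have density $F$. Let $\sx=\sx_\tau$ be the non-decreasing map such that $e^\tau\sx(Y)$ has law $P_\tau$, and let $\sy$ be its generalised inverse. We write
\begin{gather*}
X:=\sx(Y),\quad D:=X-Y,\quad l:=e^{-\tau}\ell(\tau),\quad d:=l-1,\quad U:=X/l,\\
Z:=\E k(U),\quad\kappa:=k(U)/Z,\quad\kappa_*:=k(Y)/Z_*,\quad r:=\kappa-\kappa_* .
\end{gather*}
Then $\E D=0$, $\E\kappa=\E\kappa_*=1$ and $Z\ge1$. Our two functionals are
$$
V:=\E D^2,\qquad W:=\E[X\log(X/Y)-X+Y].
$$
Since $Y\ge1$, they satisfy $0\le W\le V$. They are bounded on $\R$ by Lemma~\ref{apriori}.

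\begin{prop}\label{comp}
Let $\beta\ge0$, with $\beta=0$ if $\alpha\ge2$. Then $V+\beta W$ is locally absolutely continuous and
\begin{equation}\label{main}
(V+\beta W)'\le-V-(1-h)d^2+2d\,\E[\kappa D]-\beta\Delta+\sqrt{VQ},
\end{equation}
where
$$
\Delta:=2\,\E\frac{\kappa\,(X-lY)^2}{(X+l)(Y+1)^2},\qquad
Q:=\E\frac{r^2w(Y)}{\kappa_*},\qquad
w(y):=\alpha\int_y^{y+h}u\Big(2+\frac\beta u\Big)^2du .
$$
\end{prop}

\begin{proof}
Let $g(x):=x^2+\beta x\log x$ and $\tilde g(y):=yg'(y)-g(y)$, so that $\tilde g'(y)=yg''(y)$. Put
$$
c(x,y):=g(x)-xg'(y)+\tilde g(y).
$$
Then $V+\beta W=\E c(X,Y)$, and we differentiate the three terms separately. We use the three fluxes
\begin{align*}
J(u)&:=\alpha\E[\kappa;\ X\le u<X+hl],\\
I(u)&:=\alpha\E[\kappa;\ Y\le u<Y+h],\\
I_*(u)&:=\alpha\E[\kappa_*;\ Y\le u<Y+h].
\end{align*}
With this notation, \eqref{prof} reads $uF=T_*+I_*$.

\smallskip\noindent\textbf{Step 1: the marginal terms.}
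By \eqref{eq} and Lemma~\ref{apriori},
\begin{equation}\label{a1}
\frac d{d\tau}\E g(X)=\E[g(X)-Xg'(X)]-g(l)+\alpha\E\big[\kappa\,(g(X+hl)-g(X))\big].
\end{equation}
Apply the same identity to the profile and to $\tilde g$, and replace $\kappa_*$ by $\kappa$ at the cost of a flux term:
\begin{equation}\label{a2}
\begin{split}
0={}&\E[\tilde g(Y)-Y^2g''(Y)]-\tilde g(1)+\alpha\E\big[\kappa\,(\tilde g(Y+h)-\tilde g(Y))\big]\\
&-\int_1^\infty ug''(u)(I-I_*)\,du .
\end{split}
\end{equation}

\noindent\textbf{Step 2: the mixed term.}
Let $\mathcal A:=\E[Xg'(Y)]$ and $\Lambda(s):=\int_0^sg'(T_*^{-1}(s'))\,ds'$. Because the coupling is monotone,
$$
e^\tau\mathcal A=\int_0^\infty\Lambda(T(\tau,x))\,dx .
$$
For fixed $x$, the function $T(\cdot,x)$ is absolutely continuous and non-decreasing by \eqref{tail}. The function $\Lambda$ is absolutely continuous and increasing. The chain rule and Tonelli's theorem thus give, with the convention $\infty\cdot0=0$,
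$$
\mathcal A'+\mathcal A=\int_l^\infty g'(\sy(u))\,\big[T_*(\sy(u))+J(u)\big]\,du .
$$
Since $-(g'T_*)'=g'F-g''T_*$ and $T_*(1)=1$, Fubini's theorem shows that
$$
\int_l^\infty(g'T_*)(\sy(u))\,du=\mathcal A-\int_1^\infty\sx\,g''\,T_*\,du-lg'(1).
$$
Inserting $T_*=uF-I_*$, we obtain
$$
\mathcal A'=-\E[XYg''(Y)]-lg'(1)+\int_l^\infty g'(\sy(u))J(u)\,du+\int_1^\infty\sx\,g''\,I_*\,du .
$$
Young's inequality for the monotone graph passing through $(X,g'(Y))$ reads
$$
\int_X^{X+hl}g'(\sy(u))\,du+\int_Y^{Y+h}\sx(u)g''(u)\,du\ge(X+hl)g'(Y+h)-Xg'(Y).
$$
Multiplying by $\alpha\kappa$ and taking expectations yields
\begin{equation}\label{a3}
\begin{split}
\mathcal A'\ge{}&-\E[XYg''(Y)]-lg'(1)+\alpha\E\big[\kappa\,((X+hl)g'(Y+h)-Xg'(Y))\big]\\
&-\int_1^\infty\sx\,g''\,(I-I_*)\,du .
\end{split}
\end{equation}
The last integral converges absolutely, by the Cauchy--Schwarz estimate of Step~4.

\smallskip\noindent\textbf{Step 3: the dissipation.}
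A direct computation gives
$$
g(x)-xg'(x)+xyg''(y)+\tilde g(y)-y^2g''(y)=-(x-y)^2 .
$$
Adding \eqref{a1} and \eqref{a2} and subtracting \eqref{a3}, we arrive at
\begin{equation}\label{a4}
\begin{split}
(V+\beta W)'\le{}&-V-c(l,1)+\alpha\E\big[\kappa\,(c(X+hl,Y+h)-c(X,Y))\big]\\
&+\int_1^\infty(\sx(u)-u)\,g''(u)\,(I-I_*)\,du .
\end{split}
\end{equation}
The quadratic part of $c$ contributes $-(1-h)d^2+2d\,\E[\kappa D]$ to the second and third terms on the right.

When $\alpha=1$, the entropic part contributes $-\beta\,\E[\kappa(X+l)H]$, where $H$ is the relative entropy of the Bernoulli law with parameter $l/(X+l)$ with respect to the one with parameter $1/(Y+1)$. By Pinsker's inequality, $H$ is at least twice the squared difference of these parameters. This contribution is therefore at most $-\beta\Delta$.

\smallskip\noindent\textbf{Step 4: the difference of the target laws.}
By the Cauchy--Schwarz inequality and the bound $I_*\le uF$,
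$$
(I-I_*)^2(u)\le uF(u)\;\alpha\E\big[r^2/\kappa_*;\ Y\le u<Y+h\big].
$$
Since $g''(u)=2+\beta/u$, it follows that $\int(g'')^2(I-I_*)^2/F\le Q$. A second application of the Cauchy--Schwarz inequality bounds the last term of \eqref{a4} by $\sqrt{VQ}$.
\end{proof}

We shall estimate $Q$ as follows. Let $\|\cdot\|$ be the norm of $L^2(\P)$, and put
$$
\delta:=k(U)-k(Y),\quad A:=\E\frac{\delta^2}{\kappa_*},\quad B:=\E\frac{\delta^2(Y-1)}{\kappa_*},\quad M_*:=\E[\kappa_*Y].
$$
We have $Zr=\delta-\kappa_*\E\delta$ and $(\E\delta)^2\le A$. Hence
\begin{equation}\label{r1}
\E\frac{r^2}{\kappa_*}\le A,\qquad
\E\frac{r^2(Y-1)}{\kappa_*}\le\Big(\sqrt B+\sqrt{A(M_*-1)}\Big)^2 .
\end{equation}
The definitions of $a$ and $L$ give
\begin{equation}\label{r2}
A\le Z_*a^2\|U-Y\|^2,\qquad A+B\le Z_*L^2\|U-Y\|^2 .
\end{equation}
Finally, $l(U-Y)=D-dY$ and $\E D=0$, so that
\begin{equation}\label{r3}
l^2\|U-Y\|^2\le m^2d^2+\big(\sqrt V+|d|\sqrt{\Var Y}\big)^2 .
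\end{equation}

\section{Rigidity of eternal solutions}

\begin{thm}\label{rig}
Under \eqref{S}, every eternal solution is, up to a shift of time, the self-similar solution associated with $F$. In particular, the profile is unique.
\end{thm}

We keep the notation of Section~\ref{sec:comp}, and assume $a<1/2$. Put
$$
z:=\frac{\ell}{\bar x}=\frac lm\in(0,1],\qquad v:=\Var\frac Xm,\qquad\gamma:=1-2a .
$$
Since $k$ is $a$-Lipschitz, we have $\Cov(\kappa,X/m)\le av/z$. Testing \eqref{eq} with $x^2$ therefore gives
\begin{equation}\label{var}
v'\le-\gamma v+hz^2-(1-z)^2 .
\end{equation}
As $v$ is bounded, this implies $v\le h/\gamma$. The Lipschitz bound also gives
\begin{equation}\label{cross}
|\E[\kappa D]|\le\frac{a\sqrt v}{z}\sqrt V,\qquad Z\le1+a\Big(\frac1z-1\Big).
\end{equation}
For the profile itself, $z=1/m$ and $v'=0$, so that
\begin{equation}\label{pvar}
\gamma\Var Y\le h-(m-1)^2,\qquad M_*\le m+a\Var Y,\qquad Z_*\le1+a(m-1).
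\end{equation}
Lastly, $z(\tau-s)\le\min\{1,z(\tau)e^s\}$ for $s\ge0$, because $\ell$ is non-decreasing.

\subsection{Several pieces}

\begin{lem}\label{many}
There are $L_\alpha>0$, $\alpha\ge2$, with $L_\alpha\to1/2$, such that $L\le L_\alpha$ implies $V'\le-\varepsilon V$ for some $\varepsilon>0$.
\end{lem}

\begin{proof}
Integrating \eqref{var} from $-\infty$ and using $v\ge0$, we find
$$
\frac h\gamma\ge\int_0^\infty e^{-s}(1-ze^s)_+^2\,ds=1-z^2-2z\log\frac1z .
$$
The right-hand side decreases from $1$ to $0$ on $(0,1]$. So $z$ is bounded below by a positive constant if $\alpha\ge2$ and $L\le1/8$, since then $h/\gamma\le2/3$. Moreover, $z\to1$ as $\alpha\to\infty$, uniformly in $\tau$ and in $L\le L_0$, for each $L_0<1/2$.

Take $\beta=0$, so that $w(y)=4(y+h/2)$. By \eqref{r1} and \eqref{r2},
$$
\sqrt Q\le2L\sqrt{Z_*}\,\Big(\sqrt{1+h/2}+\sqrt{M_*-1}\Big)\|U-Y\| .
$$
We insert this in \eqref{main} and use \eqref{r3}, \eqref{cross} and \eqref{pvar}. For $\alpha\ge2$ and $L\le1/8$ we obtain, with an absolute constant $C$,
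$$
V'\le-(\tfrac12-CL)(V+d^2).
$$
When $\alpha\to\infty$ and $L\le L_0$, the quantities $m,l,Z_*,M_*$ tend to $1$, while $v$ and $\Var Y$ tend to $0$. Hence, uniformly,
$$
V'\le-(1-2L-o(1))(V+d^2).
$$
These two bounds prove the lemma.
\end{proof}

\subsection{A single piece}

We now assume $\alpha=1$, $a\le1/48$ and $L\le1/15$. We may use \eqref{var}--\eqref{pvar} with $a=1/48$ and $\gamma=23/24$.

\begin{lem}\label{pr}
The profile satisfies
\begin{gather*}
1.718\le m\le2,\qquad\sqrt{\Var Y}\le0.711,\qquad M_*\le2,\qquad Z_*\le\tfrac{49}{48},\\
\E\frac Y{Y+1}\ge0.62,\qquad\Big(\Var\frac1{Y+1}\Big)^{1/2}\le0.131 .
\end{gather*}
\end{lem}

\begin{proof}
Since $k$ is non-decreasing, $\mu_*([1,y])\le1-T_*(y)$. So \eqref{prof} gives $F(y)\le1/y$, and $Y$ stochastically dominates the law with density $1/y$ on $[1,e]$. Thus $m\ge e-1$ and $\E[Y/(Y+1)]\ge\log((1+e)/2)>0.62$.

By \eqref{pvar}, we have $m\le2$ and $\Var Y\le\frac{24}{23}(1-(e-2)^2)<0.711^2$. We also get $M_*\le m+m(2-m)/46\le2$ and $Z_*\le49/48$. The last bound follows from
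$$
\Big|\frac1{Y+1}-\frac1{m+1}\Big|\le\frac{|Y-m|}{2(m+1)}.\qedhere
$$
\end{proof}

\begin{lem}\label{low}
At all times, $z\ge0.23$ and $Z\le1.07$.
\end{lem}

\begin{proof}
Here \eqref{var} reads $v'\le-\gamma v+2z-1$. Therefore
\begin{equation}\label{zint}
\frac1\gamma\le2\int_0^\infty e^{-\gamma s}z(\tau-s)\,ds .
\end{equation}
We first use $z(\tau-s)\le\min\{1,z(\tau)e^s\}$. With $\zeta:=z(\tau)^\gamma$, this gives $1\le2\zeta(1+\log(1/\zeta))$, so that $\zeta>0.18$ and $z>1/6$. By \eqref{cross}, $Z\le Z_1:=53/48$ at all times.

We next show that $\ell$ doubles within time $s_1:=1.053$. Fix $\tau_0$ and $x\in[\ell(\tau_0),2\ell(\tau_0))$. As long as $\tau\ge\tau_0$ and $\ell(\tau)\le x$, the interval $(x-\ell,x]$ contains $[\ell,x]$. Since $\kappa\ge1/Z_1$, equation \eqref{tail} gives $\partial_\tau T\ge T+(1-T)/Z_1$. As $T\le1$, this situation can last no longer than
$$
\int_0^1\frac{dT}{T+(1-T)/Z_1}\le\frac{1+Z_1}2<s_1 .
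$$
Hence $\ell(\tau_0+s_1)\ge2\ell(\tau_0)$.

It follows that $z(\tau-s)\le z(\tau)e^s2^{-\lfloor s/s_1\rfloor}$. Inserting this in \eqref{zint} yields
$$
\frac{24}{23}\le2z\;\frac{24\,(e^{s_1/24}-1)}{1-e^{s_1/24}/2}\le4.51\,z .
$$
Thus $z\ge0.23$, and $Z\le1.07$ by \eqref{cross}.
\end{proof}

\begin{lem}\label{one}
We have $(V+4W)'\le-V/25$.
\end{lem}

\begin{proof}
We apply \eqref{main} with $\beta=4$. Put $\eta:=0.23/z$, so that $\eta\le1$ by Lemma~\ref{low}.

\smallskip\noindent\emph{The term $\sqrt{VQ}$.}
We have $w(y)=4y+18+16\log(1+1/y)\le33.1+4(y-1)$. By \eqref{r1}, \eqref{r2} and Lemma~\ref{pr},
$$
Q\le\frac{49}{48}\Big[\frac{33.1}{48^2}+4\Big(\frac1{15}+\frac1{48}\Big)^2\Big]\|U-Y\|^2\le0.215^2\,\|U-Y\|^2 .
$$
Since $l=mz$ and $m\ge1.718$, inequality \eqref{r3} gives $\sqrt Q\le0.545\,\eta\,\mathcal N$, where
$$
\mathcal N^2:=V+1.422\,|d|\sqrt V+3.458\,d^2 .
$$
Using $\sqrt V\,\mathcal N\le V+\mathcal N^2/4$, we obtain
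\begin{equation}\label{n1}
\sqrt{VQ}\le\eta\,\big(0.682\,V+0.194\,|d|\sqrt V+0.472\,d^2\big).
\end{equation}

\noindent\emph{The cross term.}
By \eqref{cross} and the bound $v\le24/23$,
\begin{equation}\label{n2}
2d\,\E[\kappa D]\le0.186\,\eta\,|d|\sqrt V .
\end{equation}

\noindent\emph{The dissipation.}
Recall that $\kappa\ge1/Z$ and $X-lY=D-dY$. The Cauchy--Schwarz inequality gives
$$
4\Delta\ge\frac8{Z(m+l)}\Big(\E\frac{D-dY}{Y+1}\Big)^2 .
$$
We have $m+l\le2(1+z)\le2.46/\eta$ and $Z\le1.07$, so the prefactor is at least $3\eta$. Since $\E D=0$, Lemma~\ref{pr} then yields
\begin{equation}\label{n3}
4\Delta\ge3\eta\,\big(0.62\,|d|-0.131\sqrt V\big)_+^2\ge\eta\,\big(1.153\,d^2-0.488\,|d|\sqrt V\big).
\end{equation}

Combining \eqref{n1}--\eqref{n3}, we find
$$
(V+4W)'\le-V+\eta\,\big(0.682\,V+0.868\,|d|\sqrt V-0.681\,d^2\big).
$$
Because $0.868^2/(4\cdot0.681)<0.277$, the last bracket is at most $0.96\,V$. Since $\eta\le1$, the lemma follows.
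\end{proof}

\begin{proof}[Proof of Theorem~\ref{rig}]
Let $\mathcal V:=V$ if $\alpha\ge2$, and $\mathcal V:=V+4W\le5V$ if $\alpha=1$. By Lemmas~\ref{many} and~\ref{one}, $\mathcal V'\le-\varepsilon\mathcal V$ on $\R$ for some $\varepsilon>0$. As $\mathcal V$ is non-negative and bounded, it vanishes identically. So $P_\tau$ is the dilation of $F$ by $e^\tau$.

Subtract \eqref{eq} for the self-similar solution from \eqref{eq} for the given one. The singular parts of the resulting identity show that $\ell(\tau)=e^\tau$ for almost every $\tau$, hence for every $\tau$ by monotonicity.

Any other profile defines an eternal solution, and is therefore a dilation of $F$. The supports of both begin at $1$, so they coincide.
\end{proof}

\section{Convergence to self-similar form}

\subsection{The deterministic equation}

\begin{proof}[Proof of Theorem~\ref{th1}]
Existence and uniqueness of $F$ follow from Lemma~\ref{exist} and Theorem~\ref{rig}. Let $\tau_n\to\infty$. Let $(P^n_\tau,\ell^n(\tau))$ be the solution at time $\tau_n+\tau$, with the unit of size chosen so that its mean is $me^\tau$.

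By \eqref{eq}, the maps $\tau\mapsto P^n_\tau$ are uniformly Lipschitz in total variation. By Lemma~\ref{apriori}, on each compact time interval the measures $P^n_\tau$ are uniformly integrable, and the monotone functions $\ell^n$ are bounded above and away from zero. By the theorems of Arzel\`a--Ascoli and Helly, a subsequence converges to a pair $(P^\infty,\ell^\infty)$ defined on $\R$. The mean of $P^\infty_\tau$ is $me^\tau$.

In the original unit the minimal size tends to infinity. So \eqref{H1}, \eqref{H2} and uniform integrability show that, at each continuity time of $\ell^\infty$, the target laws converge weakly to
$$
\frac{k(x/\ell^\infty)\,P^\infty_\tau(dx)}{\int k(y/\ell^\infty)\,P^\infty_\tau(dy)} .
$$
Thus the limit satisfies \eqref{eq}, with kernel $k(y/x)$, for bounded continuous $\varphi$, and hence for bounded Borel $\varphi$.

The first term on the right of \eqref{Phi} vanishes in the limit, which leaves $\Phi^\infty_R(\tau)\le C(e^\tau/R)^{1-\theta}$. The limit is therefore an eternal solution. By Theorem~\ref{rig}, $P^\infty_0$ has density $F$ and $\ell^\infty(\tau)=e^\tau$. This function is continuous, so $\ell^n(0)\to1$. As the sequence $(\tau_n)$ was arbitrary, the theorem follows.
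\end{proof}

\subsection{The stochastic process}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\bar x_j$ be the mean size when $j$ particles remain. It is deterministic and proportional to $1/j$. Let $\Phi_{R,j}$ be the sum of $(x-R)_+$ over these particles, divided by the total mass.

\smallskip\noindent\textbf{Step 1: a priori bounds.}
Let $R\ge4\bar x_j$. In the next step, a piece can increase $\Phi_{R,j}$ only if its target has size greater than $R/2$. As in \eqref{dPhi}, the increment is non-negative, with conditional expectation at most $Cj^{-1}(\bar x_j/R)^{1-\theta}$. Summing over the steps gives
\begin{equation}\label{EPhi}
\E\Phi_{R,j}\le\Phi_{R,N}+C(\bar x_j/R)^{1-\theta}.
\end{equation}
Hence, for each $\varepsilon>0$, there is $c_0>0$ with the following property. At any given step, with probability at least $1-\varepsilon$, a proportion at least $c_0$ of the particles are larger than half the mean.

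The number of particles larger than $x$ cannot decrease while $\ell\le x$. The argument of Lemma~\ref{apriori} therefore gives $c_1=c_1(\varepsilon)>0$ such that, when $j\le c_1N$ particles remain, $\ell\ge c_1\bar x_j$ with probability at least $1-\varepsilon$.

\smallskip\noindent\textbf{Step 2: passage to the limit.}
Let $P^N_\tau$ be the empirical law when $\lceil n_Ne^{-\tau}\rceil$ particles remain, with the unit of size chosen so that $P^N_0$ has mean $m$. For large $N$ it is defined on any given compact time interval. On such an interval it is Lipschitz in total variation, up to errors $O(1/n_N)$. Together with Step~1 and the monotonicity of $\ell$ and $\Phi_R$, this makes the laws of $(P^N,\ell^N)$ tight.

Consider a step with $j$ particles. The law of each target is within $O(1/j)$, in total variation, of the measure $\mu$ built from the empirical law. By \eqref{H1}, two pieces select the same target with probability $O(j^{\theta-1}(\bar x_j/\ell)^\theta)$. For bounded continuous $\varphi$, the integrated form of \eqref{eq} thus holds up to two errors: a term tending to zero in probability, and a martingale of variance $O(1/n_N)$.

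We pass to the limit as in the proof of Theorem~\ref{th1}. Every limit point almost surely solves \eqref{eq} on $\R$ with kernel $k(y/x)$, and has mean $me^\tau$. Since $n_N/N\to0$ and the initial data are uniformly integrable, \eqref{EPhi} gives $\E\Phi_R(\tau)\le C(e^\tau/R)^{1-\theta}$ for the limit. By \eqref{dPhi}, $\Phi_R$ is monotone for very negative $\tau$, so it tends to zero almost surely as $\tau\to-\infty$.

The limit is thus almost surely eternal, and Theorem~\ref{rig} identifies it. Since it is deterministic, the convergence holds in probability.
\end{proof}

\subsection{Examples}\label{sec:ex}

For the Brownian kernel, $k(y)=(2+y^{1/3}+y^{-1/3})/4$, and \eqref{H1} holds with $\theta=1/3$. Write $u=p^3$, $y=q^3$ and $s=pq$, with $p,q\ge1$. Then
$$
\frac{k(u)-k(y)}{u-y}=\frac{1-1/s}{4(p^2+s+q^2)} .
$$
This quotient is at most $(1-1/s)/(12s)\le1/48$, so $a\le1/48$.

It is also at most $1/(4(q^2+2q+3))$, because $p\ge1$ and $s+(q+1)^2/s\ge2(q+1)$. Since $\sqrt{y/k(y)}=2q^2/(q+1)$, we obtain
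$$
L\le\sup_{q\ge1}\frac{q^2}{2(q+1)(q^2+2q+3)}\le\frac1{15}.
$$
The last inequality is equivalent to $q(q-2)(q-\frac52)+3\ge0$, which holds for $q\ge1$.

For $K=(xy)^p$ with $0\le p<1$, the shape $y^p$ is concave, so the supremum over $u$ in the definition of $L$ is reached at $u=1$. With $y=e^{2s}$, the quotient there equals $\sinh(ps)/\sinh s\le p$. Hence $L\le p$.

For $K=x^p+y^p$, the shape is $(1+y^p)/2\ge y^p/2$, and the previous bound gives $L\le p/\sqrt2$.

\section{Maximal existence time}

\begin{proof}[Proof of Theorem~\ref{th3}]
Put $Z(\tau):=K(\ell,\ell)^{-1}\int K(\ell,x)\,P_\tau(dx)$. By \eqref{clock},
\begin{equation}\label{time}
t(\tau)=\int_0^\tau\frac{ds}{Z(s)K(\ell(s),\ell(s))},\qquad t_\infty=t(\infty).
\end{equation}
By Lemma~\ref{apriori}, $\ell(\tau)$ lies between two positive multiples of $e^\tau$. By \eqref{H1} and Jensen's inequality, $c\le Z\le C(\bar x/\ell)^\theta$, and the right-hand side is bounded. If $K(i,i)$ is non-decreasing, the integral \eqref{time} over $(0,\infty)$ therefore converges exactly when $\sum1/(iK(i,i))$ does. This proves (i).

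Under the assumptions of (ii), Theorem~\ref{th1} and uniform integrability give $Z(\tau)\to Z_*$ and $\ell(\tau)\sim e^\tau\bar x(0)/m$. Inserting these and $K(\ell,\ell)=K(1,1)\ell^\lambda$ in \eqref{time} proves (ii).
\end{proof}

\end{document}
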